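# Resonance with memory: long localized patterns in the Swift–Hohenberg equation with time-periodic forcing

Claude

*Autonomous unpublished manuscript*

**Abstract.** The resonance between time-periodic forcing and wavelength nucleation in the quadratic-cubic Swift–Hohenberg equation is studied for long localized patterns. Each nucleation deforms the pattern behind the front, and the relaxing deformation acts back on the front with a force that decays as $Bt^{-3/2}$. Matched asymptotics gives a depinning equation with memory, whose short-pattern limit is the existing resonance theory. The coefficient $B$ is found in closed form near the onset of bistability, where it is positive. For $B>0$, the nucleation time at distance $\delta$ from the pinning region diverges as $\delta^{-2/3}$ instead of $\delta^{-1/2}$. We prove that the long-period limit of the reduced equation locks at every rational growth rate, provided the forcing re-enters the pinning region. We also give a formula for the onset of each step and a lower bound on its width. For large oscillations the resonance bands are displaced by far more than their previously predicted width and obey new scaling laws.

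## I. Introduction

A front between a periodic pattern and a homogeneous state can remain pinned to the pattern over an interval of parameter values [1]. Pairs of such fronts form the localized states of the snaking region [2,3]. Just outside this region a front moves by nucleating or annihilating one wavelength at a time. The accepted description is passage through a fold, which gives a time $T^{\rm dpn}\propto\delta^{-1/2}$ between events [2–4].

Gandhi, Beaume and Knobloch [5] discovered that this time resonates with the period $T$ of a parametric forcing. They explained the resulting bands of growth and decay using a Mathieu equation, a parabolic cylinder equation and an adiabatic approximation. The same structure occurs in the modulated Adler equation [6]. These theories give the front a single degree of freedom and are independent of the length of the pattern. They lock only at integer numbers of events per cycle, although the simulations in [5] also show fractional steps.

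A long pattern has other slow degrees of freedom, those of phase diffusion [7]. Their role in wavenumber selection at a boundary is known [8,9]. In particular, Goh *et al.* [9] treated the events at a boundary moving at a prescribed speed as a train of diffusing kicks, an idea we borrow. Lloyd [10] computed the wavenumber left behind by depinned fronts. Anomalous depinning exponents, with a different origin, occur in nonlocal and ergodic media [11].

Here we show that phase diffusion changes the motion of the front itself at leading order. The effect requires a half-length $L$ larger than the distance over which phase diffuses between events. Every growing state on an unbounded domain eventually meets this condition.

The reduction of the partial differential equation is a formal asymptotic calculation, as in [2,4,5]. The properties of the reduced equation in Sections IIC, IVA, IVB and V are proved. No simulations are reported.

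Section II derives the reduced equation and Section III evaluates its new coefficient. Section IV treats small and large oscillations, Section V the low-frequency limit, and Section VI concludes.

## II. The Swift–Hohenberg equation

We consider even solutions of

$$u_t=ru-(1+\partial_x^2)^2u+bu^2-u^3,\qquad r=r_0+\rho\sin\omega t,\quad T=2\pi/\omega, \tag{1}$$

and follow the right-hand front. Multiplication by $u_x$ gives the exact identity

$$\partial_x\Sigma=-u_tu_x,\qquad \Sigma=u_xu_{xxx}-\tfrac12u_{xx}^2+u_x^2+\tfrac12(1-r)u^2-\tfrac b3u^3+\tfrac14u^4 . \tag{2}$$

The quantity $\Sigma$ is the spatial Hamiltonian, and it plays the role of a stress.

### A. Stationary fronts

On a stationary pattern of wavelength $2\pi\ell$, the stress has a constant value $S(\ell,r)$. A stationary front to $u=0$ therefore selects $\ell=\ell_*(r)$, where $S(\ell_*,r)=0$. Such fronts exist for $r_-\le r\le r_+$, and we write $p=(r_+-r_-)/2$.

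Let $u_0$ be the front at one of the folds $r_\pm$, and let $\mathcal L$ be the linearization about it. The solutions of $\mathcal Lw=0$ that decay ahead of the front are spanned by $u_0'$ and the depinning mode $v$. We obtain $v$ by differentiating along the branch of fronts with the phase of the distant pattern held fixed. Since $r$ is stationary at a fold, $v$ decays exponentially in both directions.

We make the assumptions that underlie the usual theory. The selected pattern is stable, the folds are nondegenerate, and the front has no other critical mode. Escape from a fold adds or removes one wavelength and leads to the neighborhood of a translate of $u_0$.

### B. Temporal dynamics near the pinning region

*The pattern.* Let $Z(\theta,t)$ be the position of the point with phase $\theta$, so that $\ell=Z_\theta$. For slow modulations $u_t=-Z_tu_x$, plus terms even in $\theta$ that average to zero against $u_x$. Averaging (2) over a wavelength gives $mZ_t=\partial_xS$, where $m=\langle u_x^2\rangle$. Hence

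$$Z_t=D\ell^{-2}\ell_\theta,\qquad \ell_t=(D\ell^{-2}\ell_\theta)_\theta,\qquad D=\ell S_\ell/m>0. \tag{3}$$

A small displacement $Y(x,t)$ obeys $Y_t=DY_{xx}$ and carries the stress $mDY_x$.

*An event.* The stress vanishes ahead of the front. By (2), an isolated event transmits to the pattern the impulse

$$Q=\int\Sigma(x_0,t)\,dt=\int dt\int_{x_0}^\infty u_tu_x\,dx, \tag{4}$$

where $x_0$ lies far behind the front. On long time scales, an event at $t=0$ thus imposes $mDY_x=Q\,\delta_{\rm Dirac}(t)$ at the front $x=L$. Symmetry gives $Y=0$ at $x=0$. The solution at the front is

$$Y(L,t)=\frac{2Q}{mL}\sum_{k\ge0}e^{-\lambda_kt},\qquad \lambda_k=\frac{D\pi^2(k+\frac12)^2}{L^2}, \tag{5}$$

and its velocity is

$$Y_t(L,t)=-\frac{Q\,K_L(t)}{2m\sqrt{\pi D}},\qquad K_L(t)=\frac{4\sqrt{\pi D}}{L}\sum_{k\ge0}\lambda_ke^{-\lambda_kt}. \tag{6}$$

For $t\ll L^2/D$ the sum becomes an integral and $K_L\simeq t^{-3/2}$. For $t\gg L^2/D$ the kernel is exponentially small.

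*The front between events.* We write $u=u_0(\xi)+a(t)v(\xi)+w(\xi,t)$ with $\xi=x-X(t)$. Matching requires $\dot X$ to equal the velocity of the adjacent pattern. At leading order,

$$\dot a\,v-\dot Xu_0'=\mathcal Lw+(r-r_\pm)u_0+(b-3u_0)v^2a^2 .$$

The correction $w$ grows at most quadratically behind the front, so projection on $v$ produces no boundary terms:

$$\alpha_1\dot a=\alpha_2(r-r_\pm)+\alpha_3a^2+\gamma\dot X, \tag{7}$$

$$\alpha_1=\int v^2,\qquad \alpha_2=\int vu_0,\qquad \alpha_3=\int(b-3u_0)v^3,\qquad \gamma=\int vu_0'. \tag{8}$$

Projection on $u_0'$ reproduces (2) and only determines the strain behind the front. We orient $v$ so that $\alpha_3>0$, and then $\pm\alpha_2>0$.

The last term in (7) is absent from [2,5]. Evenness does not remove it, because the two fronts move in opposite directions when the pattern stretches.

We now write $\dot X$ as the sum of the contributions (6) from earlier events $t_j$ and the velocity $V(t)$ driven directly by the variation of $r$. The substitution $a=-\alpha_1\dot y/(\alpha_3y)$ gives the central equation of this paper:

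$$\ddot y+\Omega^2\Big[\mu(t)-B\sum_{t_j<t}K_L(t-t_j)\Big]y=0,\qquad y(t_j)=0, \tag{9}$$

$$\mu=\pm(r-r_\pm)+\frac{\gamma V}{|\alpha_2|},\qquad \Omega^2=\frac{|\alpha_2|\alpha_3}{\alpha_1^2},\qquad B=\frac{\gamma Q}{2|\alpha_2|m\sqrt{\pi D}}. \tag{10}$$

As in [5], the events are the zeros of $y$, at which $a$ passes from $+\infty$ to $-\infty$. The singularity at $t_j$ is weaker than $(t-t_j)^{-2}$. The solution that vanishes there is therefore $C^1$ and unique up to a factor.

To check consistency, suppose that events are a time $t_0\gg1$ apart and that $r-r_\pm=O(t_0^{-3/2})$. Then $\dot X$ and $w$ are $O(t_0^{-3/2})$, and $a=O(t_0^{-3/4})$. Three effects have been omitted.

- The terms $a^3$, $aw$, $a\dot X$, $a(r-r_\pm)$ and $w_t$ are $O(t_0^{-9/4})$.
- Between events the strain at the front is $O(t_0^{-3/2})$. It varies over the diffusion length $t_0^{1/2}$ and so drives a velocity $O(t_0^{-2})$. This estimate also covers $V$.
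- Each event moves the boundary by one wavelength, which is a fraction $O(t_0^{-1/2})$ of the diffusion length.

All three are smaller than the memory term by at least a factor $t_0^{-1/2}$.

When $L^2/D$ is much shorter than the time between events, the memory dies out and (9) reduces to the equations of [2,5]. Those equations balance terms of size $t_0^{-2}$. For a long pattern the memory term, of size $t_0^{-3/2}$, is larger.

### C. Constant forcing

Let $\mu=\delta$ and $K_L=t^{-3/2}$, and consider a periodic train of events. Since $y$ has one sign between events, $\delta$ is the lowest Dirichlet eigenvalue on $(0,T^{\rm dpn})$ of

$$-\Omega^{-2}\partial_t^2+B\sum_{j\ge0}(t+jT^{\rm dpn})^{-3/2}.$$

The trial function $\sin(\pi t/T^{\rm dpn})$ gives an upper bound, using $\int_0^\infty s^{-3/2}\sin^2s\,ds=\sqrt\pi$. For $B>0$, replacing the potential by its minimum gives a lower bound. With $\zeta\equiv\zeta(3/2)\approx2.612$,

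$$\frac{\zeta B}{(T^{\rm dpn})^{3/2}}\le\delta-\Big(\frac{\pi}{\Omega T^{\rm dpn}}\Big)^2\le\frac{2\pi B}{(T^{\rm dpn})^{3/2}}. \tag{11}$$

The square-root law therefore holds only for $T^{\rm dpn}\ll T_\times\equiv\pi^2/(4\Omega^4B^2)$. For longer times, a trial function supported on a final subinterval of length $(T^{\rm dpn})^{5/6}$ attains the lower bound with relative error $O((T^{\rm dpn})^{-1/6})$. Hence

$$T^{\rm dpn}\sim(\zeta B/\delta)^{2/3},\qquad\delta\to0^+. \tag{12}$$

The square-root law also fails if $B<0$, although the reduction then requires $|B|\ll1$ to keep events well separated. The upper bound in (11) remains valid. Minimizing it over $T^{\rm dpn}$ shows that periodic trains exist for all $\delta>-27\Omega^6B^4/(16\pi^2)$. Moving fronts then coexist with pinned ones.

## III. The weakly subcritical limit

We now compute $B$ for $0<c_3\equiv38b^2/9-3\ll1$. In this limit $u\simeq Ae^{ix}+{\rm c.c.}$, where [12,13]

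$$A_t=rA+4A_{xx}+c_3|A|^2A+\tfrac{16i}{19}|A|^2A_x-\tfrac{8820}{361}|A|^4A. \tag{13}$$

With $A=\sqrt J\,e^{i\psi}$, the phase obeys $J\psi_t=\partial_x(4J\psi_x+\frac4{19}J^2)$. A stationary front therefore has $\psi'=-J/19$, and $R=\sqrt J$ satisfies $4R''+rR+c_3R^3-\frac{8808}{361}R^5=0$. At the Maxwell point the first integral of this equation gives

$$J'=-\frac{2\sqrt{734}}{19}J(J_M-J),\qquad J_M=\frac{361\,c_3}{11744}. \tag{14}$$

The front is thus $u\simeq2\sqrt J\cos\Theta$ with $\Theta=x/\ell_*+\phi$. Here $J$ and $\phi$ depend on $x-f$, and $\phi'=(J_M-J)/19$.

Up to exponentially small terms, the branch of pinned fronts is this family, parametrized by the envelope position $f$. Along it $r$ oscillates once per wavelength [13]. At $r_+$ we therefore have

$$v=\partial_fu\simeq-2(\sqrt J)'\cos\Theta+2\sqrt J\,\phi'\sin\Theta,\qquad u_0'\simeq-2\sqrt J\sin\Theta .$$

Averaging over $\Theta$ and using (14), we find

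$$\gamma\simeq-2\int J\phi'\,dx=-\frac{J_M}{\sqrt{734}},\qquad \alpha_2\simeq-\int J'dx=J_M,\qquad m\simeq2J_M. \tag{15}$$

An event is an exponentially slow advance of $f$ by one wavelength. During it the stress behind the front is $\gamma\dot f$, so $Q\simeq2\pi\gamma$. At $r_-$ both $\gamma$ and $Q$ change sign.

Plane waves $\sqrt J\,e^{iqx}$ satisfy $r-4q^2+c_3J-\frac{16}{19}qJ-\frac{8820}{361}J^2=0$. At $J=J_M$ and $q=-J_M/19$ this gives $dJ/dq=-19/735$. The phase equation then gives $D=4+\frac4{19}\,dJ/dq=4\cdot\frac{734}{735}$. At both edges, therefore,

$$B\to\frac{1}{1468}\sqrt{\frac{\pi}{D}}\approx6.04\times10^{-4},\qquad b\to\sqrt{27/38}. \tag{16}$$

The memory is thus present, and inhibits further events, for all $b$ sufficiently close to $\sqrt{27/38}$. We also note that $\ell_*\simeq1+J/19$, with $J$ evaluated on the stable pattern, increases with $r$. From now on we take $B>0$.

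## IV. Breathing localized structures

### A. Counting events

Measuring time in units of $t_0$ and $\mu$ in units of $\mu_0$ puts (9) in the form

$$\varepsilon^2\ddot y+\Big[\mu(t)-\sum_{t_j<t}K(t-t_j)\Big]y=0,\qquad \varepsilon=\frac1{\Omega t_0\sqrt{\mu_0}}. \tag{17}$$

The kernel $K$ is positive, decreasing and convex, and diverges at zero. The front starts on the stable side of the fold, with $y>0$ and $\dot y\ge0$, and with no earlier events.

We call an increasing sequence $s_i$ *admissible* for $\mu$ if

$$\sum_{j<i}K(s_i-s_j)\le\mu(s_i)\quad\text{for every }i. \tag{18}$$

Its gaps are at least $d$, where $K(d)=\sup\mu$. The inequality at $s_i$ is preserved if earlier points are deleted or moved further back. The following two properties reduce (17) to the problem of packing admissible sequences.

**(A)** *There is an admissible sequence with $s_i<t_i$ for every event $t_i$.*

The bracket in (17) must be positive at some time $s_i$ between $t_i$ and the preceding event (or the initial time). Otherwise $|y|$ would be convex and nondecreasing there, and could not vanish at $t_i$. Replacing the earlier $t_j$ by $s_j<t_j$ gives (18).

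**(B)** *Let $h=\varepsilon^{2/3}\le d/2$ and $C=\pi^2+\sup|\dot\mu|+\sum_{l\ge1}|K'(ld/2)|$. If $s$ is admissible for $\mu-Ch$ and begins at least $h$ after the initial time, then $t_i\le s_i$ for every $i$.*

Suppose this holds for $j<i$ but the $i$th event has not occurred by $s_i$. Then $y\ne0$ on $[s_i-h,s_i]$. By the mean value theorem, the bracket on this interval is at least $\pi^2h=\varepsilon^2\pi^2/h^2$. Sturm's comparison theorem gives a zero in the interval, which is a contradiction.

### B. Asymptotic theory: small oscillations

We take $L\gg\sqrt{DT}$ and let $r$ oscillate within $O(T^{-3/2})$ of one edge. With $t_0=T$ and $\mu_0=BT^{-3/2}$,

$$K=t^{-3/2},\qquad \mu=\delta+\rho\sin2\pi t,\qquad \varepsilon=(\Omega^2B)^{-1/2}T^{-1/4}.$$

In this subsection $\delta$ and $\rho$ are measured in units of $\mu_0$.

*The growth rate.* For $\delta>-\rho$, construct $0\le\tau_1<\tau_2<\cdots$ by placing each point as early as (18) allows. By induction, $\tau_i\le s_i$ for every admissible $s$ with $s_1\ge0$. The memory at time $t>\tau_i$ is at most $\sum_{l\ge0}K(t-\tau_i+ld)$, which tends to zero. The gaps therefore have an upper bound $d'$, locally uniform in $\delta$.

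The sequence $\tau_{k+i}-\lfloor\tau_k\rfloor$, $i\ge1$, is admissible, so $\tau_{k+i}\ge\tau_k+\tau_i-1$. Fekete's lemma gives

$$W(\delta)=\lim_{i\to\infty}i/\tau_i,\qquad \tau_i\le i/W+1 . \tag{19}$$

Thus $W$ is the largest rate of any admissible sequence, and it is nondecreasing in $\delta$. We set $W=0$ for $\delta\le-\rho$.

Deleting $\tau_1,\tau_{M+1},\tau_{2M+1},\dots$ lowers every remaining sum in (18) by at least $K(Md')$. Hence $W(\delta-K(Md'))\ge(1-1/M)W(\delta)$. Together with $W\le(\delta+\rho)^{2/3}$, this shows that $W$ is continuous.

By (A) and (B), the number $\mathcal N(t)$ of events of (17) up to time $t$ satisfies

$$W(\delta-C\varepsilon^{2/3})\le\liminf_{t\to\infty}\frac{\mathcal N(t)}t\le\limsup_{t\to\infty}\frac{\mathcal N(t)}t\le W(\delta). \tag{20}$$

Every plateau of $W$ is therefore an interval of exact locking for (17), apart from a piece of length $C\varepsilon^{2/3}$ at its left end.

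*The onset of each resonance.* For coprime positive integers $n$ and $N$, define

$$\delta_{n/N}=\min_{s}\ \max_i\Big[\sum_{j<i}(s_i-s_j)^{-3/2}-\rho\sin2\pi s_i\Big]. \tag{21}$$

The minimum is over increasing, doubly infinite sequences with $s_{i+n}=s_i+N$. It involves $n$ variables, and it is attained because the sum diverges when two points collide. We claim that

$$W(\delta)\ge n/N\iff\delta\ge\delta_{n/N}. \tag{22}$$

If $\delta\ge\delta_{n/N}$, a minimizer is admissible, which proves one direction. Conversely, let $W\ge n/N$. By (19), $e_i=\tau_i-iN/n$ is bounded above.

Suppose first that $e_i$ is also bounded below, and put $s_i=\liminf_k(\tau_{i+kn}-kN)$. This sequence has the required periodicity and gaps of at least $d$. Along a subsequence that realizes $s_i$, we have $\limsup(\tau_{i+kn}-\tau_{j+kn})\le s_i-s_j$. Fatou's lemma shows that $s$ is admissible, so $\delta\ge\delta_{n/N}$.

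Suppose next that $e_i$ is unbounded below. Let $s$ be the largest sequence with $s_{i+n}=s_i+N$ and $s_j\le\tau_j$ for $1\le j\le M$. Each residue class modulo $n$ contains an index $i\le M$ with $s_i=\tau_i$. These contact indices tend to infinity with $M$, because $e_i$ has bounded increments and is therefore unbounded below in each class. At a contact index $s_i-s_{i-1}\ge d$, so all gaps of $s$ are at least $d$. Moreover,

$$\sum_{j<i}K(s_i-s_j)\le\sum_{1\le j<i}K(\tau_i-\tau_j)+\sum_{l\ge i}K(ld)\le\mu(s_i)+o(1). \tag{23}$$

Letting $M\to\infty$ completes the proof of (22).

*The width of each resonance.* Now let $|\delta|<\rho$. The forcing then spends a fraction $\chi=\pi^{-1}\arccos(\delta/\rho)$ of each cycle inside the pinning region, where no $\tau_i$ can lie.

If $W>n/N$, the running minimum of $\tau_{kn}-kN$ tends to $-\infty$ while avoiding these intervals. It must therefore drop by at least $\chi$ in one step for infinitely many $k$. Take $M=kn$ for such a $k$. Then $s_j\le\tau_j-\chi$ for every positive multiple $j$ of $n$ below $M$.

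Each contact index $i$ has such a $j$ with $i-n\le j<i$, so that $s_i-s_j\le N$. By convexity, this one term improves (23) by at least $K(N-\chi)-K(N)$. We obtain

$$W(\delta)>n/N\ \Longrightarrow\ \delta-\delta_{n/N}\ge(N-\chi)^{-3/2}-N^{-3/2}\ge\tfrac32\chi N^{-5/2}. \tag{24}$$

*Irrational rates.* Suppose that $W(\delta)=W(\delta+\eta)$ is irrational for some $\eta>0$. For each large $i$, record the fractional part of $\tau_i$ and the preceding $M$ gaps. Partition these data into finitely many small cells.

If $i$ and $i+n$ share a cell, repeat the block $\tau_{i+1},\dots,\tau_{i+n}$ with period $N=\lfloor\tau_{i+n}\rfloor-\lfloor\tau_i\rfloor$. The tails of the sums in (18) are uniformly small. For large $M$ and small cells, the repeated block is therefore admissible for $\delta+\eta$. Since $W$ is irrational, it follows that $N-n/W>0$.

By the pigeonhole principle, some cell is revisited infinitely often within a bounded number of steps. For these returns $N-n/W$ is bounded away from zero. Summing over all successive returns to that cell makes $\tau_i-i/W$ unbounded above, contradicting (19).

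We have proved the following result.

> *On $|\delta|<\rho$, the rate $W$ is a devil's staircase. Every rational value that it takes there occupies an interval of positive length, which begins at (21) and obeys (24). Every irrational value is taken at a single point, and these points form a nowhere dense set.*

The Mathieu equation of [5], by contrast, has no fractional steps, and its irrational rates are dense in each transition zone.

*Explicit steps.* For $n=1$ the minimizer in (21) sits at the peaks of the forcing, so

$$\delta_{1/N}=-\rho+\zeta N^{-3/2}. \tag{25}$$

In the original units, the zone between zero and one event per cycle thus has width $\zeta BT^{-3/2}$. At the same parameter values, the Mathieu zone is exponentially thin in $1/\varepsilon$.

All the steps in this zone become explicit as $\rho\to\infty$:

$$\delta_{n/N}+\rho\to\sum_{k\ge1}\lfloor kN/n\rfloor^{-3/2},\qquad n\le N. \tag{26}$$

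The sequence $s_i=\frac14+\lfloor iN/n\rfloor$ shows that the sum is an upper bound for every $\rho$. This bound forces the points of a minimizer to approach distinct points of $\frac14+\mathbb Z$. In the limit, choose $i$ to minimize $s_i-iN/n$. Then $s_i-s_{i-k}$ is an integer not exceeding $kN/n$, which gives the matching lower bound.

As a function of $n/N$, the right side of (26) is a uniformly convergent sum of monotone step functions. It increases only by jumps, so the limiting staircase is complete: its steps have full measure. Staircases of this type are known from threshold neurons, circle maps with gaps and long-range lattice models [14–16].

### C. Asymptotic theory: large oscillations

We now let the forcing sweep the whole pinning region, $\rho\simeq p$, with a bounded number of events per cycle. This is the regime of the sweet spots in [5].

The pattern obeys (3), with $\ell_\theta=0$ at its center and $\ell=\ell_*(r(t))$ at the front. We take the time-periodic response, and denote the front velocities at the two extremes of the forcing by $V_\pm$. For $L$ of order $\sqrt{DT}$, rescaling (3) shows that $V_\pm$ are of order $T^{-1/2}$. If $\ell_*$ increases with $r$, the maximum principle and Hopf's lemma give $V_+>0>V_-$. When $\ell_*$ varies little, as in Section III, (3) can be linearized and solved:

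$$V_\pm=\pm\frac{p\,\ell_*'}{\ell_*}\sqrt{\frac{D\omega}2}\;\frac{\sinh z-\sin z}{\cosh z+\cos z},\qquad z=L\sqrt{2\omega/D}. \tag{27}$$

This velocity is large enough that the motion of the boundary, omitted from (9), must be restored. Behind the front $\Sigma_x=mV_\pm$. Moving the boundary by $\pm2\pi\ell_*$ therefore imposes a step $\mp2\pi\ell_*mV_\pm$ in the stress. By (5), a unit step in stress produces the velocity $1/(m\sqrt{\pi Dt})$.

Measuring $t$ from the extremum of the forcing, we obtain

$$\ddot y+\Omega^2\Big[\Delta-Pt^2-\sum_{t_j<t}\Big(\frac{B_{3/2}}{(t-t_j)^{3/2}}+\frac{B_{1/2}}{(t-t_j)^{1/2}}\Big)\Big]y=0, \tag{28}$$

where $P=p\omega^2/2$, $B_{3/2}=B$, and

$$\Delta=\rho\pm(r_0-r_\pm)+\frac{\gamma V_\pm}{|\alpha_2|},\qquad B_{1/2}=\pm\frac{2\pi\ell_*}{\sqrt{\pi D}}\,\frac{\gamma V_\pm}{|\alpha_2|}. \tag{29}$$

Events in earlier half-cycles alter $V_\pm$ by a relative amount $O(T^{-1/2})$. They change $\Delta$ by $O(T^{-1})$, as do terms quadratic in $V_\pm$.

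Without memory, (28) gives at least $n$ events when $\Delta>(2n-1)\sqrt P/\Omega$. With $V_\pm=0$ this is the condition of [5], whose bands have width $O(T^{-1})$. Equation (29) displaces them by $O(T^{-1/2})$.

Suppose now that one memory term, with $B_\beta>0$, dominates. Taking $t_0=(B_\beta/P)^{1/(2+\beta)}$ and $\mu_0=Pt_0^2$ gives (17) with $\mu=\Delta/\mu_0-t^2$ and $K=t^{-\beta}$. Admissible points lie in a bounded interval, on which (A) and (B) apply. At least $n$ events require $\Delta/\mu_0\ge c_n$, and they occur if $\Delta/\mu_0\ge c_n+C\varepsilon^{2/3}$, where

$$c_n=\min_{s_1<\dots<s_n}\ \max_i\Big[s_i^2+\sum_{j<i}(s_i-s_j)^{-\beta}\Big]. \tag{30}$$

In both cases below $\varepsilon\to0$ as $T\to\infty$. The $n$th band therefore begins at

$$\rho\pm(r_0-r_\pm)=-\frac{\gamma V_\pm}{|\alpha_2|}+\big(c_n+o(1)\big)\,B_\beta^{2/(2+\beta)}\Big(\frac{p\omega^2}2\Big)^{\beta/(2+\beta)}. \tag{31}$$

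Clearly $c_1=0$. For $n=2$ we place $s_1=-\sqrt{c_2}$ and require $\max_g g^{1+\beta}(2\sqrt{c_2}-g)=1$, where $g=s_2-s_1$. This gives $c_2=(1+\beta/2)^2(1+\beta)^{-2(1+\beta)/(2+\beta)}$.

*Intermediate lengths.* For $\beta=3/2$ we have $t_0\propto T^{4/7}$. This case requires $L^2\gg Dt_0$ and $|B_{1/2}|t_0\ll B$. Since $V_\pm\propto L^3\omega^2$ for $z\ll1$, these conditions read $T^{2/7}\ll L\ll T^{10/21}$. The bands at both edges have widths proportional to $T^{-6/7}$, and $c_2\approx0.827$. Sweet spots occur where bands with the same $n$ overlap.

*Long patterns with $B_{1/2}>0$.* For $L$ of order $\sqrt{DT}$ we have $\beta=1/2$ and $t_0\propto T^{3/5}$. The widths are proportional to $T^{-4/5}$, and $c_2\approx0.961$. The other memory term and the variation of $V$ during the events both contribute only $O(T^{-9/10})$.

If instead $B_{1/2}<0$ for a long pattern, the bands merge. To see this, scale (28) using $|B_{1/2}|$, and let $\Delta=(1+\kappa)\sqrt P/\Omega$ for any fixed $\kappa>0$. The first event then occurs at scaled time $o(1)$. If there were fewer than $n$ events, $(\frac14,\frac12)$ would contain an event-free interval of length $1/(4n)$. On its right half the bracket would be at least $\sqrt2-\frac14-o(1)$. Sturm's theorem would give a zero there as $\varepsilon\to0$, a contradiction. The first event thus triggers a burst whose size diverges with $T$.

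In the weakly subcritical limit, Section III gives $\gamma V_\pm<0$ at both edges. The range of forcing without any events therefore widens. For long patterns the annihilation bands follow the $T^{-4/5}$ law, while nucleation sets in as a burst.

## V. The low-frequency limit: Adiabatic theory

We return to $K=t^{-3/2}$ and consider many events per cycle. Let $\mu=\Lambda F(t)$, with $F$ continuous and $\Lambda\to\infty$.

Suppose an interval of length $h$, on which $F\le\bar F$, contains $n$ admissible points. Sum (18) over these points. Since $\sum_i(s_{i+l}-s_i)\le lh$, Jensen's inequality gives

$$\Lambda\bar F\ge(n/h)^{3/2}\sum_{l=1}^{n-1}(1-l/n)^{5/2}\,l^{-3/2}.$$

The sum tends to $\zeta$ as $n\to\infty$, so $n\le h(\Lambda\bar F/\zeta)^{2/3}+o(\Lambda^{2/3})$.

Conversely, take finitely many separated intervals, and on each choose a constant with $0<\underline F<\min F$. Place points with spacing $(\zeta/\Lambda\underline F)^{2/3}$. Points in the same interval contribute at most $\Lambda\underline F$ to (18). All the other intervals, including their periodic copies, contribute $O(\Lambda^{2/3})$. The sequence is therefore admissible for large $\Lambda$.

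Refining the intervals makes the two bounds agree. Taking $\varepsilon\to0$ and then $\Lambda\to\infty$, the number of events per cycle is, in the original units,

$$n\sim\int_0^T\Big(\frac{\max(\mu(t),0)}{\zeta B}\Big)^{2/3}dt. \tag{32}$$

The adiabatic rule $n\simeq\int dt/T^{\rm dpn}$ of [5] thus survives the long memory, with (12) in place of the square-root law.

The same argument applies to (30) with $\beta=3/2$, after rescaling $s$ by $\sqrt{c_n}$. It gives $c_n\sim\zeta^{4/7}(n/I)^{6/7}\approx1.24\,n^{6/7}$, where $I=\int_{-1}^1(1-s^2)^{2/3}ds$.

## VI. Conclusion

The resonance theory of [5] is the short-pattern limit of a depinning equation with memory. For long patterns and $B>0$, the memory changes the depinning exponent from $1/2$ to $2/3$ and opens a step at every rational growth rate. Together with the forced stretching of the pattern, it also moves and reshapes the large-oscillation bands.

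Three limitations remain. First, the reduction of (1) is asymptotic and has not been proved.

Second, the coefficient (16) is small. The crossover time $T_\times$ can therefore be very long, and (11) shows that the square-root law remains accurate well below it. Our results do not conflict with the simulations in [5]. The staircase observed there at $T=80$ lies outside our asymptotic regime and may have other causes.

Third, we have evaluated $B$ only near the onset of bistability. Its size and sign at $b=1.8$, the value used in [5], require computation and should not be extrapolated from (16). The coefficient $\gamma$ is a single integral over the known depinning mode. The impulse $Q$ can be read from the wake of a slowly invading front, for which the time average of (2) gives $S(\ell,r)\simeq Q/T^{\rm dpn}$. The methods of [10] would therefore provide a direct test.

## References

1. Y. Pomeau, Physica D **23**, 3 (1986).
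2. J. Burke and E. Knobloch, Phys. Rev. E **73**, 056211 (2006).
3. J. J. Bramburger, D. J. Hill and D. J. B. Lloyd, *Localized patterns*, arXiv:2404.14987.
4. I. S. Aranson, B. A. Malomed, L. M. Pismen and L. S. Tsimring, Phys. Rev. E **62**, R5 (2000).
5. P. Gandhi, C. Beaume and E. Knobloch, SIAM J. Appl. Dyn. Syst. **14**, 860 (2015); arXiv:1411.1513.
6. P. Gandhi, E. Knobloch and C. Beaume, Phys. Rev. E **92**, 062914 (2015); arXiv:1509.03582.
7. Y. Pomeau and P. Manneville, J. Physique Lett. **40**, 609 (1979).
8. D. Morrissey and A. Scheel, *Characterizing the effect of boundary conditions on striped phases*, arXiv:1503.07507.
9. R. Goh, R. Beekie, D. Matthias, J. Nunley and A. Scheel, Phys. Rev. E **94**, 022219 (2016); arXiv:1602.02281.
10. D. J. B. Lloyd, SIAM J. Appl. Dyn. Syst. **18**, 1892 (2019); arXiv:1908.08274.
11. N. Ankney, M. Avery, T. Khain and A. Scheel, *Pinning and depinning: from periodic to chaotic and random media*, arXiv:1809.04241, and references therein.
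12. C. J. Budd and R. Kuske, Physica D **208**, 73 (2005).
13. S. J. Chapman and G. Kozyreff, Physica D **238**, 319 (2009).
14. J. Nagumo and S. Sato, Kybernetik **10**, 155 (1972).
15. J. P. Keener, Trans. Amer. Math. Soc. **261**, 589 (1980).
16. P. Bak and R. Bruinsma, Phys. Rev. Lett. **49**, 249 (1982).
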